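# Beating the √n Barrier for LCS with a Single Random Shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajiaghayi, Seddighin, Seddighin, and Sun showed that the longest common subsequence (LCS) of two strings of length $n$ can be approximated in linear time within a factor $O(n^{0.497956})$ in expectation. We give a short, self-contained proof of their theorem, with the factor $O(n^{0.488})$ and a worst-case time bound. Our algorithm samples matching pairs whose offset lies in one random residue class and solves one instance of longest increasing subsequence. It returns the result, or repetitions of a single symbol if that is longer. The analysis multiplies two elementary inequalities.

## 1 Introduction

LCS is among the oldest problems on strings. Given strings $s$ and $\bar s$ of length $n$, it asks for a longest string that can be obtained from each of them by deletions. Dynamic programming solves it in $O(n^2)$ time [14], and a polynomial speedup would refute the Strong Exponential Time Hypothesis [1, 8].

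It is therefore natural to ask what can be achieved in linear time. For the related problem of edit distance, a constant factor is attainable in time $n^{1+\epsilon}$ [2]. For LCS, repeating the best single symbol loses at most a factor equal to the alphabet size, and random sampling loses about $\sqrt n$. Hajiaghayi, Seddighin, Seddighin, and Sun [10] were the first to do polynomially better on general alphabets, with an expected factor of $O(n^{0.497956})$. They combine four algorithms. Their analysis refines blocks into partial permutations, completes these with random masks, and applies the theorems of Dilworth and Turán.

In this work we prove their theorem with one sampling routine. We use only standard inequalities, sorting, and the textbook algorithm for longest increasing subsequence (LIS). The main step is to analyze a *random piece of an optimal solution*. If this piece has few distinct symbols, shifting characters works well. If it has many, shifting blocks works well. The pieces may repeat or omit symbols freely, so the analysis needs no refinement, masks, or thresholds.

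### 1.1 Related Work

Better factors are known, through longer arguments. Bringmann, Cohen-Addad, and Das [7] obtain $\tilde O(n^{0.4})$ with high probability. They use four algorithms, supported by subroutines that test LCS thresholds and find frequent symbols in pairs of blocks. Nosatzki [13] obtains $n^{o(1)}$ by a short reduction whose main work is done by the sublinear-time LIS estimator of Andoni, Nosatzki, Sinha, and Stein [3]. Our aim is simplicity, and we do not match these factors. Deterministically, Boneh, Golan, and Kraus [6] obtain $O(n^{3/4}\log n)$ in near-linear time.

Several of our ingredients come from earlier work.

- Shifting blocks at random, separating repeated from unrepeated symbols, and comparing three blocks are ideas of [10].
- Treating LCS as LIS on matching pairs goes back to Hunt and Szymanski [12].
- Balancing a single symbol against sampled pairs appears in [7], as does choosing a diagonal through a random seed. Dyadic frequency classes appear in [6, 7].
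- Lemma 8.1 is essentially due to Beame and Huynh-Ngoc [5], and we include the labeling proof recorded in [4]. Houdré and Xu [11] average it over independent random permutations, and we extend that averaging to arbitrary short strings.

Our contribution is the common sampler for both kinds of shift, together with the random-piece analysis.

## 2 Preliminaries

We write $\mathsf{lcs}(u,v)$ for the *length* of a longest common subsequence of $u$ and $v$, and $\mathsf{fr}_c(u)$ for the number of occurrences of symbol $c$ in $u$. Padding each input with its own new symbol, we assume that $n\ge2$ is a power of two. Positions start at $0$, and logarithms are binary. We use the word RAM with polynomially bounded integer symbols and constant-time uniform random integers.

A *matching pair* is a pair $(i,j)$ with $s_i=\bar s_j$. A *chain* is a set of matching pairs that can be listed with both coordinates strictly increasing. The strings spelled by chains are exactly the common subsequences. Let $\mathsf{ch}(S)$ be the largest size of a chain contained in a set $S$.

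Given $h$ pairs, a longest chain among them can be found in $O(h\log h)$ time. Sort them by increasing $i$, break ties by decreasing $j$, and compute a longest strictly increasing subsequence of the second coordinates [9, 12].

Put $f_c=\min\{\mathsf{fr}_c(s),\mathsf{fr}_c(\bar s)\}$. For $q\in\{1,2,4,\dots,n\}$, let
$$\Sigma_q=\{c: q/2<f_c\le q\},$$
and let $M_q$ be the set of matching pairs whose symbol is in $\Sigma_q$. These $1+\log n$ sets partition the matching pairs. Each symbol of $\Sigma_q$ occurs more than $q/2$ times in $s$, and lies in at most $q(\mathsf{fr}_c(s)+\mathsf{fr}_c(\bar s))$ matching pairs. Hence
$$|\Sigma_q|\le 2n/q,\qquad |M_q|\le 2nq. \tag{1}$$

## 3 Organization of the Paper

Section 4 describes the algorithm. Section 5 states three lemmas and derives the main theorem from them. Sections 6, 7, and 8 prove the lemmas.

## 4 An Overview of the Algorithm

By (1), linear time lets us examine roughly a $1/q$ fraction of $M_q$. We choose this fraction by a shift. For a *width* $w\in\{1,q\}$ and a residue $r$ modulo $q$, define the *class*
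$$M_{q,w,r}=\bigl\{(i,j)\in M_q:\ \lfloor j/w\rfloor-\lfloor i/w\rfloor\equiv r \pmod q\bigr\}.$$
For fixed $q$ and $w$, the $q$ classes partition $M_q$. Their average value is
$$V(q,w)=\frac1q\sum_{r=0}^{q-1}\mathsf{ch}(M_{q,w,r}).$$

Solving a uniformly random class gives expected length $V(q,w)$ in expected time $O(n\log n)$. Algorithm 1 makes the time linear in the worst case. It subsamples the class, and compensates by choosing large classes more often.

> **Algorithm 1: one shift, with parameters $q,w$**
>
> 1. If $M_q$ is empty, return the empty string.
> 2. With probability $1/2$, choose $r$ uniformly modulo $q$. Otherwise, let $r$ index the class of a uniformly random pair of $M_q$.
> 3. Draw $h=\lceil n/\log n\rceil$ independent uniform pairs from $M_{q,w,r}$, or none if it is empty.
> 4. Return the string spelled by a longest chain among the drawn pairs.

> **Algorithm 2: the approximation algorithm**
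>
> 1. Find a symbol $c$ maximizing $f_c$.
> 2. Choose $q$ uniformly from $\{1,2,4,\dots,n\}$ and $w$ uniformly from $\{1,q\}$. Run Algorithm 1.
> 3. Return the longer of its output and $f_c$ copies of $c$.

Two examples with $s=\bar s$ and $q=\sqrt n$ explain the two widths. First, suppose the string consists of $q$ runs of length $q$, each with its own symbol. Shifting by a small number of characters preserves most of every run, so $V(q,1)=\Omega(n)$.

Next, suppose the string consists of $q$ permutations of the same $q$ symbols. Among any three permutations, two have a common subsequence of length at least $q^{1/3}$. A random shift by whole blocks therefore gives $V(q,q)=\Omega(q\cdot q^{1/3})=\Omega(n^{2/3})$.

The parameter $D$ defined next interpolates between these examples. It equals $1$ in the first and $q$ in the second.

## 5 A Linear Time $O(n^{0.488})$ Approximation Algorithm for LCS

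Fix $q$, put $k=n/q$, and cut both strings into $k$ blocks of length $q$. The *cell* $(a,b)$ consists of the pairs $(i,j)$ with $\lfloor i/q\rfloor=a$ and $\lfloor j/q\rfloor=b$.

Let $Z\subseteq M_q$ be any chain of size $\ell\ge1$. Its nonempty intersections with cells are its *pieces*. They are consecutive parts of $Z$, and we also regard each piece as the string it spells. Every piece has length at most $q$. There are at most $2k$ pieces, since $a+b$ increases from each piece to the next.

A *random piece* is the piece containing a uniformly random pair of $Z$. Thus piece $z$ has probability $|z|/\ell$. Let
$$D=\mathbb E[\text{number of distinct symbols in a random piece}].$$
The chain $Z$ and its pieces are used only in the analysis.

**Lemma 5.1.** *Algorithm 1 takes $O(n)$ time in the worst case. Its output has expected length at least $V(q,w)/(4\log n)$.*

**Lemma 5.2.** *We have $\ell\le 2q\,V(q,1)$ and $\ell^2\le 4nD\,V(q,1)$.*

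**Lemma 5.3.** *We have $\ell^2D^3\le 4n^2q^{2/3}(2k+q)\,V(q,q)$.*

**Theorem 5.4.** *Algorithm 2 takes $O(n)$ time in the worst case and always returns a common subsequence. Its expected length is*
$$\Omega\!\left(\frac{\mathsf{lcs}(s,\bar s)}{n^{20/41}\log^3 n}\right).$$
*In particular, it approximates LCS in expectation within a factor $O(n^{0.488})$, and hence within $O(n^{0.497956})$.*

**Proof.** Radix sorting gives all the values $f_c$ in linear time, so the time bound follows from Lemma 5.1. Both candidate outputs are common subsequences.

Assume $\mathsf{lcs}(s,\bar s)>0$. For some $q$, the part $Z$ of an optimal chain that lies in $M_q$ has size $\ell\ge \mathsf{lcs}(s,\bar s)/(1+\log n)$. Fix this $q$ and put
$$A=\max\Bigl\{\max_c f_c,\ V(q,1),\ V(q,q)\Bigr\},\qquad \rho=\ell/A.$$
Algorithm 2 selects each of the parameter pairs $(q,1)$ and $(q,q)$ with probability $\Omega(1/\log n)$. By Lemma 5.1, its expected output length is $\Omega(A/\log^2n)$. It remains to prove $\rho=O(n^{20/41})$.

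Cube the second inequality of Lemma 5.2, multiply by $\ell^2$, and apply Lemma 5.3. This eliminates $D$:
$$\ell^8\le(4nA)^3\,\ell^2D^3\le256\,n^5q^{2/3}(2k+q)A^4. \tag{2}$$

The first inequality of Lemma 5.2 gives $\rho\le2q$. Since $\Sigma_q$ is nonempty, we also have $q\le2A$. Together with $A=\ell/\rho\le n/\rho$, these give
$$A\ge\rho/4,\qquad q\le 2n/\rho,\qquad k=n/q\le2n/\rho.$$
Dividing (2) by $A^4$, we obtain
$$\frac{\rho^{12}}{256}\le\rho^8A^4=\frac{\ell^8}{A^4}=O\bigl(n^5(n/\rho)^{5/3}\bigr).$$
Thus $\rho^{41}=O(n^{20})$, as required. Finally, $20/41<0.488$. ∎

## 6 Algorithm 1: Sampling a Class in Linear Time

**Proof of Lemma 5.1.** Consider only positions whose symbols are in $\Sigma_q$. Give position $i$ of $s$ and position $j$ of $\bar s$ the respective keys
$$\bigl(s_i,\ (\lfloor i/w\rfloor+r)\bmod q\bigr)\qquad\text{and}\qquad\bigl(\bar s_j,\ \lfloor j/w\rfloor\bmod q\bigr).$$
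Then $(i,j)\in M_{q,w,r}$ exactly when the keys agree. Radix sorting the keys represents the class, in $O(n)$ time, as a disjoint union of products $I\times J$ of position lists.

Store the prefix sums of the sizes $|I||J|$. A uniform pair can now be drawn in $O(\log n)$ time by drawing its rank and using binary search. The same method samples from $M_q$, with the symbol alone as the key. The total time is $O(n+h\log n)=O(n)$.

Now fix a nonempty class, of size $N$. By (1), it is chosen with probability
$$\frac1{2q}+\frac{N}{2|M_q|}\ge\frac{2n+N}{4nq}.$$
Given that it is chosen, any fixed pair in it is drawn with probability
$$1-\Bigl(1-\frac1N\Bigr)^h\ge\frac{h}{h+N}\ge\frac{h}{2n+N}.$$
Here we used $(1-1/N)^h\le e^{-h/N}\le 1/(1+h/N)$ and $h\le n$. The product of the two probabilities is at least $h/(4nq)\ge 1/(4q\log n)$.

Fix a longest chain in each class. The output is at least as long as the drawn part of the fixed chain of the chosen class. By linearity of expectation, its expected length is at least
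$$\sum_r\frac{\mathsf{ch}(M_{q,w,r})}{4q\log n}=\frac{V(q,w)}{4\log n}.\qquad∎$$

## 7 Width $1$: Pieces with Few Distinct Symbols

**Proof of Lemma 5.2.** For a piece $z$, let $S_z\subseteq M_q$ consist of all matching pairs between the positions that $z$ uses in $s$ and the positions that it uses in $\bar s$. Then $|S_z|=\sum_c\mathsf{fr}_c(z)^2$.

The set $S_z$ lies in one cell, where $j-i$ ranges over $2q-1$ consecutive integers. At most two of these are congruent to a given $r$ modulo $q$. Pairs with the same value of $j-i$ form a chain, so $S_z\cap M_{q,1,r}$ contains a chain with at least half of its pairs.

If piece $z$ precedes piece $z'$, all of $S_z$ precedes all of $S_{z'}$ in both coordinates. These chains therefore concatenate, and
$$\mathsf{ch}(M_{q,1,r})\ge\tfrac12\sum_z|S_z\cap M_{q,1,r}|.$$
Summing over $r$ gives
$$\sum_z|S_z|\le2q\,V(q,1). \tag{3}$$
The first claim follows because $|S_z|\ge|z|$.

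Let $d_z$ be the number of distinct symbols in $z$, so that $\sum_z|z|d_z=\ell D$. Cauchy–Schwarz gives $|z|^2\le d_z|S_z|$. Hölder's inequality over the at most $2k$ pieces, followed by (3), now yields
$$\ell=\sum_z|z|\le\sum_z\bigl(|z|d_z\cdot|S_z|\cdot1\bigr)^{1/3}\le\bigl(\ell D\cdot2qV(q,1)\cdot2k\bigr)^{1/3}.$$
Cubing and using $kq=n$ proves the second claim. ∎

## 8 Width $q$: Pieces with Many Distinct Symbols

We first prove the inequality for three strings.

**Lemma 8.1** (after [4, 5]). *If $X$ distinct symbols occur in all three strings $u_1,u_2,u_3$, then*
$$X\le\mathsf{lcs}(u_1,u_2)\,\mathsf{lcs}(u_1,u_3)\,\mathsf{lcs}(u_2,u_3).$$

**Proof.** Deleting characters cannot increase the right side, so assume that each string is a permutation of the $X$ symbols. Label symbol $c$ with $(g_{12}(c),g_{13}(c),g_{23}(c))$, where $g_{ab}(c)$ is the largest length of a common subsequence of $u_a$ and $u_b$ ending in $c$.

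Any two symbols appear in the same order in two of the three strings. If $c$ precedes $c'$ in both $u_a$ and $u_b$, then $g_{ab}(c')>g_{ab}(c)$. So the labels are distinct, and the claim follows from $1\le g_{ab}(c)\le\mathsf{lcs}(u_a,u_b)$. ∎

**Proof of Lemma 5.3.** Let $P_1,P_2,P_3$ be independent random pieces. We bound $\mathbb E\,\mathsf{lcs}(P_1,P_2)$ from below and from above.

*Lower bound.* Let $X$ be the number of symbols common to the three pieces. Since $X\le q$, Lemma 8.1 and the AM–GM inequality give
$$\frac{X}{q^{2/3}}\le X^{1/3}\le\frac{\mathsf{lcs}(P_1,P_2)+\mathsf{lcs}(P_1,P_3)+\mathsf{lcs}(P_2,P_3)}3.$$
Let $p_c$ be the probability that a random piece contains $c$. Then $\sum_{c\in\Sigma_q}p_c=D$ and $\mathbb EX=\sum_{c\in\Sigma_q}p_c^3$. By (1) we have $|\Sigma_q|\le2k$, so convexity gives $\mathbb EX\ge D^3/(2k)^2$. Taking expectations above,
$$\mathbb E\,\mathsf{lcs}(P_1,P_2)\ge\frac{D^3}{4k^2q^{2/3}}. \tag{4}$$

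*Upper bound.* Let $\Lambda_{ab}$ be the largest size of a chain of $M_q$ inside cell $(a,b)$. Chains from different cells with the same value of $b-a$ concatenate. The class $M_{q,q,r}$ is the part of $M_q$ in the cells with $b-a\equiv r\pmod q$, and these cells have at most $2k/q+1$ different values of $b-a$. Taking the best value for each $r$, and then averaging over $r$, gives
$$V(q,q)\ge\frac1q\cdot\frac{\sum_{a,b}\Lambda_{ab}}{2k/q+1}=\frac{\sum_{a,b}\Lambda_{ab}}{2k+q}.$$

If $P_1$ lies in block $a$ of $s$ and $P_2$ lies in block $b$ of $\bar s$, then $\mathsf{lcs}(P_1,P_2)\le\Lambda_{ab}$. A block meets at most $q$ of the $\ell$ pairs of $Z$, so a random piece lies in any given block with probability at most $q/\ell$. By independence,
$$\mathbb E\,\mathsf{lcs}(P_1,P_2)\le\frac{q^2}{\ell^2}\sum_{a,b}\Lambda_{ab}\le\frac{q^2(2k+q)}{\ell^2}\,V(q,q). \tag{5}$$
Comparing (4) with (5) and using $kq=n$ proves the lemma. ∎

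## References

[1] A. Abboud, A. Backurs, and V. Vassilevska Williams. Tight hardness results for LCS and other sequence similarity measures. FOCS 2015.

[2] A. Andoni and N. S. Nosatzki. Edit distance in near-linear time: it's a constant factor. FOCS 2020.

[3] A. Andoni, N. S. Nosatzki, S. Sinha, and C. Stein. Estimating the longest increasing subsequence in nearly optimal time. FOCS 2022.

[4] P. Beame, E. Blais, and D.-T. Huynh-Ngoc. Longest common subsequences in sets of permutations. arXiv:0904.1615.

[5] P. Beame and D.-T. Huynh-Ngoc. On the value of multiple read/write streams for approximating frequency moments. FOCS 2008.

[6] I. Boneh, S. Golan, and M. Kraus. Deterministic longest common subsequence approximation in near-linear time. arXiv:2507.22486.

[7] K. Bringmann, V. Cohen-Addad, and D. Das. A linear-time $n^{0.4}$-approximation for longest common subsequence. arXiv:2106.08195.

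[8] K. Bringmann and M. Künnemann. Quadratic conditional lower bounds for string problems and dynamic time warping. FOCS 2015.

[9] M. L. Fredman. On computing the length of longest increasing subsequences. *Discrete Mathematics* 11, 1975.

[10] M. Hajiaghayi, M. Seddighin, S. Seddighin, and X. Sun. Approximating LCS in linear time: beating the $\sqrt n$ barrier. SODA 2019; arXiv:2003.07285.

[11] C. Houdré and C. Xu. A note on the expected length of the longest common subsequences of two i.i.d. random permutations. arXiv:1703.07691.

[12] J. W. Hunt and T. G. Szymanski. A fast algorithm for computing longest common subsequences. *Communications of the ACM* 20, 1977.

[13] N. S. Nosatzki. Approximating the longest common subsequence problem within a sub-polynomial factor in linear time. arXiv:2112.08454.

[14] R. A. Wagner and M. J. Fischer. The string-to-string correction problem. *Journal of the ACM* 21, 1974.
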